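# Asymptotically optimal multidimensional replica-exchange method for free-energy calculations

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a new exchange rule for multidimensional replica exchange. Replicas with similar energies and reaction coordinates are grouped, and each group is paired so that the exchanged parameters are as far apart as possible. The rule obeys detailed balance and needs no weight factors. In the standard model of fast local relaxation, with enough replicas and a suitable ordering of the windows, it needs strictly less simulation per round trip than infinite swapping for every system. On long, nearly Gaussian grids of any dimension, it approaches half the round-trip time of infinite swapping. It also approaches half the variance of the free energy of a slowly converting isomer. For reversible, nonnegative local dynamics we prove that no exchange rule, even a nonreversible one with memory, can improve on either factor of two.

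## I. INTRODUCTION

Free-energy calculations for complex molecules converge slowly because a trajectory seldom leaves the basin in which it starts. Umbrella sampling [1] and the replica-exchange method [2] address this by simulating several ensembles, or *windows*. Sugita, Kitao, and Okamoto [3] united the two in the multidimensional replica-exchange method (MREM), where replicas trade both temperatures and parameters of the potential. Its best-known form is replica-exchange umbrella sampling (REUS). The data are combined by the weighted histogram analysis method (WHAM) [4] or its binless version, MBAR [5].

The benefit of exchange depends on how quickly a replica crosses the set of windows. Let a ladder span $\Lambda$ standard deviations of the exchanged variable, and let a round trip take $\tau$ cycles on average. We call $2\Lambda^2/\tau$ the *efficiency*.

Reference [3] exchanges neighboring windows and alternates between the two pairings (see also Ref. [6]). Syed et al. [7] computed the round-trip time of this nonreversible schedule and proved that it is faster than random pairing. Roberts and Rosenthal [8] found its best spacing, at which the efficiency is 0.945.

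A stronger method redraws the whole assignment of windows from its conditional distribution. This is known as Gibbs sampling [9] or *infinite swapping* [10,11], and its efficiency is at most 2, as shown below. Rules that break detailed balance, such as replica permutation [12], have also been proposed. We know of no exchange rule previously proved to exceed 2, and of no bound that covers all rules.

In this article we introduce *reflection exchange*, whose efficiency approaches 4, and we prove that 4 cannot be exceeded. We also determine, for an arbitrary system with fast local relaxation, the shortest round-trip time compatible with detailed balance, and show that reflection exchange attains it. These gains are established in the limit of many replicas per window. Cost is counted per replica, so adding replicas gives no automatic advantage.

Two ingredients are borrowed. Moving a variable to the opposite side of its conditional distribution is overrelaxation, developed by Adler, by Brown and Woch, and by Neal [13]. Exchanging replicas of similar energy is the idea of equi-energy sampling and its parallel-tempering versions [14], which are the algorithms closest to ours. The new element is the pairing within a group, which overrelaxes the window label without knowledge of the free energies.

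Section II describes the rule and the measures of performance. Section III proves the general bounds and shows that the rule attains them. Section IV gives our conclusions.

## II. METHODS

We first recall MREM. There are $N$ windows, with positive densities $\pi_m(x)\propto e^{-u_m(x)}$, where

$$u_m(x)=\beta_m\Big[E_0(x)+\sum_\ell \lambda_m^{(\ell)}V_\ell(x)\Big]. \tag{1}$$

Momenta are rescaled as in Ref. [3] and omitted here. Each window holds $n$ replicas, so there are $M=nN$ in all. Replica $i$ has configuration $x_i$ and window $m_i$. We write $X=(x_1,\dots,x_M)$ and $\mathbf m=(m_1,\dots,m_M)$.

A *cycle* consists of an exchange step and a dynamics step. In the latter, the replicas move independently with kernels $P_{m_i}$ that preserve $\pi_{m_i}$. A proposed exchange of the windows of $i$ and $j$ is accepted with probability $\min(1,e^{-\Delta})$, where

$$\Delta=u_{m_i}(x_j)+u_{m_j}(x_i)-u_{m_i}(x_i)-u_{m_j}(x_j). \tag{2}$$

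To compare methods we need a general definition. An *exchange rule* is any Markov kernel $G$ that leaves $X$ fixed, updates $\mathbf m$ and possibly a memory variable $\omega$, and preserves a law of the form

$$\mu=\nu(\mathbf m,d\omega)\prod_{i=1}^M\pi_{m_i}(x_i)\,dx_i . \tag{3}$$

The memory may hold the parity of the cycle or a direction for each replica. The definition includes the rules of Refs. [3,6,9,12] and any number of exchange attempts per cycle. By *infinite swapping* we mean the rule that draws $\mathbf m$ from its conditional law given $X$ in every cycle.

We work in equilibrium and number the replicas at random. Then $\mathbf m$ is uniform, and the window and configuration $(m,x)$ of a *tagged* replica have density $\pi_m(x)/N$.

We now define reflection exchange. Choose a vector of observables $y(x)$ that determines the differences $u_m-u_{m'}$, such as the energy and the reaction coordinates. Give each window a position $\theta_m$, which may be a number or a vector. The exchange step is as follows.

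1. Divide $y$-space into cubic *cells* of side $w$, using a uniformly random shift of the grid.
2. In each cell, list the replicas in random order and find a set $\mathcal M$ of disjoint pairs that maximizes
$$W(\mathcal M)=\sum_{\{i,j\}\in\mathcal M}|\theta_{m_i}-\theta_{m_j}|^2 . \tag{4}$$
Use any fixed routine that sees only the matrix of pair weights. Polynomial-time routines exist [15].
3. Accept or reject the exchange of each pair independently, using Eq. (2).

Step 1 makes $\Delta$ small, and step 2 makes the jumps long.

**Proposition.** *Reflection exchange obeys detailed balance for all $n$, $w$, and $\theta$.*

*Proof.* Fix $X$ and the shift, which fixes the members of every cell. Let $\mathbf m'$ arise from $\mathbf m$ by exchanging some pairs of $\mathcal M$. This amounts to renumbering replicas within cells by a permutation that maps $\mathcal M$ to itself. Because the listing is random, $\mathcal M$ is selected with the same probability from $\mathbf m$ and from $\mathbf m'$. Given $\mathcal M$, the independent Metropolis steps on disjoint pairs obey detailed balance. Summing over $\mathcal M$ and averaging over the shift finishes the proof. ∎

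The method therefore preserves the correct ensemble for any local dynamics, and WHAM or MBAR applies unchanged.

For scalar positions, step 2 is a sort. Indeed, for real $h,h'$,

$$(h-h')^2=2\iint_{\alpha<\alpha'}\mathbf 1\{\min(h,h')\le\alpha,\ \max(h,h')>\alpha'\}\,d\alpha\,d\alpha' . \tag{5}$$

The number of pairs that straddle $(\alpha,\alpha')$ is at most the smaller of the numbers of replicas on the two sides. Pairing the lowest position with the highest, the second lowest with the second highest, and so on, attains this for all $\alpha<\alpha'$ at once. We use this pairing in the scalar case.

We measure performance in two ways. For the first, let $A$ and $B$ be disjoint, nonempty sets of windows. Following Ref. [16], give the tagged replica color 1 if its latest visit to $A\cup B$ was to $A$, and color 0 otherwise. Let $J$ be the probability per cycle that the color changes from 0 to 1. The *round-trip time* is $\tau=1/J$. It equals the number of single-replica dynamics steps spent per round trip.

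For the second, let $F(X)$ have mean zero and finite variance, and put

$$\sigma_r^2(F)=\sum_{t=-\infty}^{\infty}r^{|t|}\,\mathbb E[F(X_0)F(X_t)],\qquad 0<r<1 . \tag{6}$$

As $r\to1$, this tends to the asymptotic variance $\sigma^2(F)$ of the time average whenever the latter exists. MBAR uses only the pooled configurations, as does WHAM with the equal statistical inefficiencies chosen in Ref. [3]. Their linearized errors are thus time averages of such functions $F$.

The analysis uses two conditions on the dynamics.

- **(R)** Each $P_m$ is self-adjoint and nonnegative on $L^2(\pi_m)$. This holds for Brownian dynamics over any time and for any even number of steps of a reversible Monte Carlo kernel.
- **(F)** A dynamics step in window $m$ draws $y$ from its equilibrium law, independently of the past, and the exchange rule sees $x$ only through $y$.

Condition (F) is the fast-relaxation model of Refs. [7,8]. Other degrees of freedom may be arbitrarily slow. When studying the windows under (F), we may take $x=y$, and then (R) holds.

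Finally, let $p(m|x)=\pi_m(x)/\sum_l\pi_l(x)$. For a function $h$ of the window, define

$$D(h)=\mathbb E\,\mathrm{Var}\big(h(m)\,\big|\,x\big),\qquad \frac1R=\min_{h|_A=1,\ h|_B=0}D(h). \tag{7}$$

The number $R$ is the electrical resistance between $A$ and $B$ when the conductances are $1/N$ times the entries of the MBAR overlap matrix [17]. It depends on neither $n$ nor the exchange rule.

## III. RESULTS AND DISCUSSION

We begin with two bounds that hold for every system. Inner products and norms are those of $L^2(\mu)$, and $P$ is the dynamics step for all replicas. Under (R) we have $0\le P^2\le P\le1$. Both $G$ and its adjoint $G^*$ are contractions that fix all functions of $X$. Infinite swapping is the orthogonal projection $\Pi$ onto these functions.

**Theorem 1.** *Assume (R). For every $n$, every exchange rule has $\tau\ge R/2$, and infinite swapping has $\tau\ge R$.*

*Proof.* We use committor functions, as in the potential theory of nonreversible chains [18]. Let $q$ be the conditional mean of the color given the state just before an exchange. The conditional mean of that same color given the state just after the exchange is $q'=G^*q$. The color is then updated and the dynamics step is applied. By stationarity,

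$$q=1\ \text{ if } m\in A,\qquad q=0\ \text{ if } m\in B,\qquad q=Pq'\ \text{ otherwise}. \tag{8}$$

Also $J=\mathbb E[(1-q')\mathbf 1_{m\in A}]$.

Let $h$ be the minimizer in Eq. (7), and let $g(x)=\sum_m p(m|x)h(m)$. The operator $P$ is self-adjoint and fixes functions of the windows, so Eq. (8) gives $(q-q',h)=J$. Since $Gg=g$, we have $(q-q',g)=0$. Therefore

$$J=(q-q',h-g)\le\|q-q'\|\,R^{-1/2}. \tag{9}$$

With $f=q'\mathbf 1_{m\notin A\cup B}$, Eq. (8) also gives

$$(q-q',q)=J+(f,(P^2-P)f)\le J .$$

It follows that

$$\|q-q'\|^2=2(q-q',q)+\|q'\|^2-\|q\|^2\le2J .$$

Equation (9) now yields $J\le2/R$. For infinite swapping $q'=\Pi q$, so $\|q-q'\|^2=(q-q',q)\le J$, and $J\le1/R$. ∎

**Theorem 2.** *Assume (R). Let $\sigma^2_{r,\infty}$ denote Eq. (6) for infinite swapping with the same replicas and dynamics. Every exchange rule satisfies*

$$\sigma_r^2(F)\ge\tfrac12\big[\sigma_{r,\infty}^2(F)+\|F\|^2\big]. \tag{10}$$

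*Proof.* Let $f=(1-rGP)^{-1}F$ and $S=1-rP$. Then

$$\sigma_r^2=2(F,f)-\|F\|^2=\|f\|^2-\|rGPf\|^2\ge(f,(1-r^2P^2)f)\ge(f,Sf).$$

Let $g=(1-r\Pi P)^{-1}F$. This is a function of $X$, so $(Sf,g)=(F,g)$ and $(Sg,g)=(F,g)$. Since $S\ge0$,

$$(f,Sf)\ge2(Sf,g)-(Sg,g)=(F,g).$$

The last expression is the right side of Eq. (10). ∎

We next show that reflection exchange improves on infinite swapping. Under (F), the window of the tagged replica is a reversible Markov chain for both rules. It is Markov because these rules treat replicas alike, and the tagged window determines how many other replicas each window holds. Its Dirichlet form is

$$\mathcal E(h)=\tfrac12\mathbb E\,[h(m')-h(m)]^2,$$

where $m'$ is the window after the exchange. We use the Dirichlet principle [19]: for a reversible chain, $J$ is the minimum of the Dirichlet form over functions equal to 1 on $A$ and 0 on $B$.

**Theorem 3.** *Assume (F), and let the differences $u_m-u_{m'}$ be Lipschitz in $y$. There is a number $R_*$ with $R/2\le R_*<R$ such that:*

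*(a) Every exchange rule obeying detailed balance has $\tau\ge R_*$, for every $n$.*

*(b) Let $\theta_m$ be the rank of $m$ in an ordering of the windows, drawn in each cycle from a suitable fixed distribution. Then reflection exchange has $\lim_{w\to0}\limsup_{n\to\infty}\tau=R_*$.*

The Lipschitz condition always holds for Eq. (1) with $y=(E_0,V_1,V_2,\dots)$.

*Proof.* Given $h$ and $y$, let $p_-(\alpha)$ and $p_+(\alpha')$ be the probabilities of $h(m)\le\alpha$ and $h(m)>\alpha'$ under $p(\cdot|y)$. Define

$$D_*(h)=2\,\mathbb E\iint_{\alpha<\alpha'}\min\{p_-(\alpha),p_+(\alpha')\}\,d\alpha\,d\alpha',\qquad \frac1{R_*}=\min_{h|_A=1,\ h|_B=0}D_*(h). \tag{11}$$

Suppose that $m$ and $m'$ both have conditional law $p(\cdot|y)$. Equation (5) gives the classical Hoeffding–Fréchet bound

$$\tfrac12\mathbb E\,[h(m)-h(m')]^2\le D_*(h). \tag{12}$$

Equality holds when $h(m)$ and $h(m')$ are the $U$ and $1-U$ quantiles, with $U$ uniform. Since $\mathrm{Var}(Z-Z')\le4\,\mathrm{Var}\,Z$ for identically distributed variables, $D_*\le2D$. For conditionally independent $m$ and $m'$, Eq. (5) shows that $D$ is given by the first formula of Eq. (11) with the product in place of the minimum. All $p(m|y)$ are positive, so $D_*(h)>D(h)$ for nonconstant $h$. Thus $R/2\le R_*<R$.

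If the rule obeys detailed balance, the chain of $(\mathbf m,\omega)$ is reversible. Invariance of Eq. (3) means that Eq. (12) applies to the tagged window. The Dirichlet principle then gives (a).

For (b), take an ordering $\prec$ and nonnegative masses $b=(b_m)$. Lay segments of lengths $b_m$ end to end in this order, and reflect the resulting interval about its midpoint. Let $\Gamma^\prec_{mm'}(b)$ be the length of the overlap of segment $m$ with the image of segment $m'$. This function is continuous and homogeneous of degree one. If $b$ lists the numbers of replicas in a cell and $m\ne m'$, it counts the $(m,m')$ pairs formed in step 2. Put

$$\mathcal E_\prec(h)=\tfrac12\,\mathbb E\sum_{m,m'}\Gamma^\prec_{mm'}\big(p(\cdot|y)\big)[h(m)-h(m')]^2 .$$

By the equality case of Eq. (12), $\max_\prec\mathcal E_\prec(h)=D_*(h)$. Each $\mathcal E_\prec$ is convex, and $h$ may be restricted to values in $[0,1]$. The minimax theorem therefore provides a distribution on orderings for which the average of $\mathcal E_\prec$ has constrained minimum $1/R_*$.

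As $n\to\infty$, the counts in a cell $Q$, divided by $M$, converge to $b^Q=(\pi_m(Q)/N)_m$. Within a cell, $|\Delta|\le Cw$ for a constant $C$. For each ordering and shift, Fatou's lemma gives

$$\liminf_{n\to\infty}\ \Pr(\text{tagged replica is in } m \text{ and moves to } m')\ge e^{-Cw}\sum_Q\Gamma^\prec_{mm'}(b^Q).$$

The vector $p(\cdot|y)$ varies by $O(w)$ within a cell. Hence the right side tends to $\mathbb E\,\Gamma^\prec_{mm'}(p(\cdot|y))$ as $w\to0$, uniformly in the shift. In a finite network, $J$ is a continuous, nondecreasing function of these transition probabilities. Its lower limit is thus at least $1/R_*$, and (a) supplies the reverse inequality. ∎

To find the size of the gain, we turn to long grids. Fix a dimension $d$ and a spacing $\delta>0$. Let the windows be $m\in\{0,\dots,L\}^d$, let $y\in\mathbb R^d$, and put $\Lambda=\delta L$. With $\varphi$ the standard normal density, assume:

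- **(G)** For all $m$, the density of $y$ satisfies $|\pi_m(\delta m+z)-\varphi(z)|\le e_L(z)$, where $\int(1+|z|^2)e_L(z)\,dz\to0$ as $L\to\infty$.

This covers the two main uses of MREM.

For REUS, take restraints $k|\xi-\xi_m|^2$ of width $\epsilon=(2\beta k)^{-1/2}$, with centers $\xi_m=\epsilon\delta m$ filling a fixed box, and set $y=\xi/\epsilon$. For any Lipschitz potential of mean force, $\pi_m(\delta m+z)/\varphi(z)$ lies between $e^{\pm C\epsilon(1+|z|)}$. Since $\epsilon\to0$, (G) holds.

For temperature exchange with constant heat capacity $ck_B$, the variable $\beta_mE_0$ has a gamma law of shape $c$. Take $\beta_m=\beta_0e^{-\delta m/\sqrt c}$ and $y=\sqrt c\,\ln(\beta_0E_0/c)$, with $c\to\infty$ as $L\to\infty$. The density of $y-\delta m$ is independent of $m$. It converges pointwise to $\varphi$ and its second moment tends to 1, so (G) follows from Scheffé's lemma.

Let $A$ and $B$ be any two opposite faces of the grid. To include a free-energy calculation, give each replica an isomer label $s_i=\pm1$ that does not enter the energy. The label is redrawn during a dynamics step in $A$ and is frozen elsewhere. This models a barrier that can be crossed only at one end of the grid. The linearized error of the isomer free-energy difference, estimated from the pooled populations, is proportional to the time average of $F=\sum_is_i$.

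We also need the one-dimensional quantities

$$\rho(y)=\sum_{l\in\mathbb Z}\varphi(y-\delta l),\qquad I(\delta)=\int_0^\delta\frac{\rho'(y)^2}{\rho(y)}\,dy .$$

Poisson summation gives $\delta\rho(y)=1+2\sum_{k\ge1}e^{-2\pi^2k^2/\delta^2}\cos(2\pi ky/\delta)$. For $\delta\le2$ this exceeds 0.985, and Parseval's identity gives $I(\delta)<0.0011$. Moreover $I(\delta)\to0$ as $\delta\to0$.

**Theorem 4.** *Assume (F) and (G). Use reflection exchange with $\theta_m=\delta m$ and $w=n^{-1/(d+2)}$. There are numbers $v_n>0$, depending only on $n$, $d$, and $\delta$, with*

$$v_n\ge4-\frac{\delta^2}{4}-4I(\delta)-C_{d,\delta}\,n^{-1/(d+2)}, \tag{13}$$

*such that the following hold as $L\to\infty$ with $n$ fixed.*

*(a) Reflection exchange has $\liminf 2\Lambda^2/\tau\ge v_n$. For any number of replicas, $\limsup2\Lambda^2/\tau$ is at most 2 for infinite swapping and at most 4 for every exchange rule.*

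*(b) For $F=\sum_i s_i$, the ratio of $\sigma^2(F)$ under reflection exchange to $\sigma^2(F)$ under infinite swapping has upper limit at most $2/v_n$.*

Taking $n$ large and then $\delta$ small shows that the factors $1/2$ in Theorems 1 and 2 are sharp. One rule attains them along all $d$ axes at once, and the required $n$ does not grow with $L$.

*Proof.* Constants may depend on $d$ and $\delta$.

*Step 1: the infinite Gaussian grid.* Take windows $m\in\mathbb Z^d$ with $\pi_m(y)=\varphi(y-\delta m)$. Each cell holds finitely many replicas almost surely. Let $K(j)$ be the probability that the tagged window jumps by $j$. It is independent of the starting window and has cubic symmetry. We can therefore define $v_n$ by

$$\delta^2\sum_jK(j)\,jj^{\mathsf T}=v_n\,\mathrm{Id}.$$

Let $Q_c$ be the cell with center $c$. For a translation-invariant quantity $f_i$ attached to each replica, the random shift gives

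$$\mathbb E f_{\rm tagged}=\frac1{nw^d}\int_{[0,\delta)^d}\mathbb E\sum_{i:\,y_i\in Q_c}f_i\ dc. \tag{14}$$

In one dimension, let $l$ and $l'$ be the $U$ and $1-U$ quantiles of $p(\cdot|y)$. Both are nondecreasing in $y$, because this family has monotone likelihood ratios. At $y=k\delta/2$, symmetry gives $l+l'=k$ almost surely. Between two such points, $l+l'$ thus takes only two adjacent values, and its variance is at most $1/4$. Hence

$$\mathbb E[(l-l')^2|y]=4\,\mathrm{Var}(l|y)-\mathrm{Var}(l+l'|y)\ge4\,\mathrm{Var}(l|y)-\tfrac14 .$$

Now average over one period with weight $\rho$. The mean of $(\delta l-y)^2$ is 1, and $\mathbb E[\delta l-y|y]=\rho'/\rho$. The mean of $\delta^2(l-l')^2$ is therefore at least

$$v_*=4-4I(\delta)-\delta^2/4 .$$

In $d$ dimensions $p(\cdot|y)$ factorizes. Let $\gamma_y$ be the product of these one-dimensional couplings, and set

$$\gamma_{mm'}=\int_{Q_c}\gamma_y(m,m')\sum_l\pi_l(y)\,dy .$$

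This matrix is symmetric, with row sums $b_m=\pi_m(Q_c)\le Cw^de^{-|\delta m-c|^2/4}$.

We construct a competitor in Eq. (4). Each replica of window $m$ in the cell independently requests window $m'$ with probability $\gamma_{mm'}/b_m$. Opposite requests are paired as far as possible. For $m\ne m'$, the two request counts are independent binomial variables with parameters $n$ and $\gamma_{mm'}$. Their minimum has mean at least $n\gamma_{mm'}-\sqrt{n\gamma_{mm'}/2}$. The maximal weight thus satisfies

$$2\,\mathbb EW\ge\delta^2\sum_{m,m'}|m-m'|^2\Big(n\gamma_{mm'}-\sqrt{n\gamma_{mm'}/2}\Big).$$

Since $\gamma_{mm'}\le\sqrt{b_mb_{m'}}$, the subtracted terms sum to at most $C\sqrt{nw^d}$. By Eq. (14) and periodicity, the mean squared proposed jump of $\theta$ is at least $dv_*-C(nw^d)^{-1/2}$.

Here Eq. (2) reads $\Delta=(\theta_{m_i}-\theta_{m_j})\cdot(y_i-y_j)$. A pair is thus rejected with probability at most $w\sqrt d\,|\theta_{m_i}-\theta_{m_j}|$. Moreover,

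$$|\theta_{m_i}-\theta_{m_j}|^3\le4|\theta_{m_i}-c|^3+4|\theta_{m_j}-c|^3 .$$

By Eq. (14), rejections lower the mean squared jump by at most $8w\sqrt d\ \mathbb E(|z|+\sqrt d/2)^3=Cw$, where $z$ is standard normal. Our choice of $w$ now gives Eq. (13).

*Step 2: the finite grid.* For $m\ne m'$, the transition probability of the tagged window is

$$K_L(m,m')=\frac n{w^d}\int dc\ \chi(c)\iint_{Q_c\times Q_c}\min\{\pi_m(y)\pi_{m'}(y'),\ \pi_m(y')\pi_{m'}(y)\}\,dy\,dy' . \tag{15}$$

Here $\chi(c)$ is the probability that two given replicas from $m$ and $m'$ are paired, given that both lie in $Q_c$. It depends only on the independent events that the other replicas lie in $Q_c$.

Replacing the densities inside the minimum by Gaussians changes Eq. (15) by at most $4n\|e_L\|_1$. By coupling those independent events, $\chi(c)$ differs from its value in step 1 by at most

$$n(1+w/\delta)^d\|e_L\|_1+n\sum_{l\notin\{0,\dots,L\}^d}\int_{Q_c}\varphi(y-\delta l)\,dy .$$

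Dominated convergence gives:

(i) For fixed $j$, $K_L(m,m+j)\to K(j)$, uniformly for $m/L$ in compact subsets of $(0,1)^d$.

For large $L$, each $\pi_l(Q_c)$ is at most $1/2$, and $\sum_l\pi_l(Q_c)$ is bounded. The two given replicas are therefore alone in the cell with probability bounded below, and in that case they are paired. This gives:

(ii) There is $c_n>0$ such that $K_L(m,m')\ge c_n$ for all nearest neighbors and all large $L$.

In particular $v_n>0$.

*Step 3: the continuum limit.* Suppose that $h_L$ vanishes on one face and that $\Lambda^2\mathcal E(h_L)$ is bounded. By (ii) and the Poincaré inequality, the multilinear interpolants of $h_L$ are bounded in $H^1((0,1)^d)$. A subsequence converges to some $h$ weakly in $H^1$ and strongly in $L^2$, and the boundary traces converge.

For each $j$, the difference quotients $L[h_L(m+j)-h_L(m)]$ are bounded in $L^2$ on interior cubes. Summation by parts against smooth functions identifies their weak limit as $j\cdot\nabla h$. Apply (i) and weak lower semicontinuity to finitely many $j$ on an interior cube, and then enlarge both. Along the subsequence we obtain

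$$\liminf\Lambda^2\mathcal E(h_L)\ge\frac{\delta^2}2\sum_jK(j)\int(j\cdot\nabla h)^2=\frac{v_n}2\int|\nabla h|^2 . \tag{16}$$

Take $h_L$ to be the minimizers in the Dirichlet principle. Any such limit has traces 1 and 0 on opposite faces, so $\int|\nabla h|^2\ge1$. Thus $\liminf2\Lambda^2J\ge v_n$.

For the upper bounds, let $A$ be the face $m^{(1)}=0$, where the superscript denotes the first coordinate. Let $\psi$ be smooth with bounded derivative, and take $h(m)=\psi(m^{(1)}/L)$. Conditional expectation minimizes the mean squared error, so (G) gives

$$\Lambda^2D(h)\le\Lambda^2\,\mathbb E\big[\psi(y^{(1)}/\Lambda)-\psi(m^{(1)}/L)\big]^2\longrightarrow\int_0^1\psi'(t)^2\,dt . \tag{17}$$

The choice $\psi(t)=1-t$ gives $\liminf R/\Lambda^2\ge1$. Theorem 1 completes (a).

*Step 4: the isomer.* Labels of different replicas are uncorrelated. The autocorrelation of one label after $t$ cycles is the probability that its replica has avoided $A$ in those cycles. Therefore $\sigma^2(F)=M(1+2t_A)$, where $t_A$ is the mean hitting time of $A$ from equilibrium. Writing $t_A$ with the Green function of the reversible chain killed on $A$ gives

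$$t_A=\max_{h|_A=0}\ \bar h^{\,2}/\mathcal E(h),$$

where $\bar h$ is the average over windows.

For infinite swapping, $\mathcal E(h)=\mathbb E\,\mathrm{Var}(h(m)|X)\le D(h)$. Equation (17) with $\psi(t)=2t-t^2$ on $[0,1]$ gives $\liminf t_A/\Lambda^2\ge1/3$.

For reflection exchange, normalize the maximizers by $\Lambda^2\mathcal E(h_L)=1$, so that $t_A/\Lambda^2=\bar h_L^{\,2}$. By Eq. (16), every subsequential limit obeys

$$\Big(\int h\Big)^2=\Big(\int(1-t^{(1)})\,\partial_1h\,dt\Big)^2\le\frac13\int|\nabla h|^2\le\frac2{3v_n}.$$

Dividing the two estimates proves (b). ∎

Table I compares these results with neighbor exchange in one dimension. Under (G), the neighbor acceptance ratio tends to $p_{\rm acc}=\mathrm{erfc}(\delta/2)$. For equal acceptance ratios, Theorem 1 of Ref. [7] gives $\tau=2(L+1)[1+L(1-p_{\rm acc})/p_{\rm acc}]$ for alternating pairing and $\tau=2(L+1)L/p_{\rm acc}$ for random pairing. The limiting efficiencies are $\delta^2p_{\rm acc}/(1-p_{\rm acc})$ and $\delta^2p_{\rm acc}$. Their maxima are those computed in Ref. [8], with the constant there set to $c=\sqrt2$. Running $n$ independent ladders leaves these values unchanged.

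The limiting gain over the rule of Ref. [3] at its best spacing is thus $4/0.945\approx4.2$. Fine spacing is not essential. The restraints of run REUS1 in Ref. [3] correspond to $\delta\approx2$. On a long Gaussian ladder with this spacing, alternating exchange has efficiency 0.75, whereas Eq. (13) exceeds 2.99 for large $n$.

We finally show that optimality does not depend on complete relaxation. Take the infinite grid of step 1 with Brownian dynamics. A dynamics step changes the offset $z=y-\delta m$ to $az+b\zeta$, where $0\le a<1$, $b=\sqrt{1-a^2}$, and $\zeta$ is standard normal.

Call a rule *homogeneous* if it treats replicas alike, commutes with lattice translations, and preserves a translation-invariant law in which the offsets are independent standard normal vectors, independent of the memory. Reflection exchange is homogeneous, by the Proposition applied cell by cell. Let $Y_t$ be the displacement of $y^{(1)}$ for the tagged replica after $t$ cycles, and put $\kappa=(1-a)/(1+a)$.

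**Theorem 5.** *Every homogeneous rule has $\mathbb EY_t^2\le4\kappa t$. Reflection exchange has*

$$\liminf_{t\to\infty}\ \mathbb EY_t^2/t\ \ge\ \kappa\big(2-\sqrt{4-v_n}\big)^2 . \tag{18}$$

*Proof.* An exchange is a translation-covariant bijection of the places in the windows. By the mass-transport principle [19], the state seen from the tagged replica is stationary with the same law. Let $z_k$ and $z_k'$ be the first coordinate of its offset before and after exchange $k$. Then

$$z_{k+1}=az_k'+b\zeta_k,\qquad Y_t=\sum_{k<t}(z_{k+1}-z_k').$$

For the upper bound we use a forward–backward decomposition, as in Ref. [20]. The variable $\hat\zeta_k=(z_k'-az_{k+1})/b$ is standard normal and independent of the whole state after the dynamics step. It is therefore independent of the future, so the $\hat\zeta_k$ are mutually independent. Direct substitution gives $z_{k+1}-z_k'=\sqrt\kappa\,(\zeta_k-\hat\zeta_k)$. The triangle inequality yields $\|Y_t\|_2\le2\sqrt{\kappa t}$.

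For reflection exchange, put $\eta_k=z_k+z_k'$. Since $\mathbb E(z_k-z_k')^2=v_n$, this variable has mean zero and variance $4-v_n$. Summing the identity $z_{k+1}+az_k=a\eta_k+b\zeta_k$ gives

$$Y_t=2\sqrt\kappa\sum_{k<t}\zeta_k-\kappa\sum_{k<t}\eta_k+O(1),$$

with a remainder bounded in $L^2$.

The dynamics step is a product of Ornstein–Uhlenbeck kernels, so it has norm $a$ on functions of mean zero. The exchange step is a contraction. Hence $|\mathbb E\,\eta_0\eta_k|\le a^k(4-v_n)$, and $\|\sum_{k<t}\eta_k\|_2^2\le t(4-v_n)/\kappa$. The triangle inequality gives Eq. (18). ∎

As $v_n\to4$, reflection exchange thus reaches the largest possible diffusion rate for every exchange interval. For comparison, redrawing the window from $p(\cdot|y)$ on a fine grid gives independent steps of variance $2(1-a)$. The gain is the factor $2/(1+a)$. It is largest when $y$ relaxes between exchanges, and it tends to 1 when exchanges are much more frequent than that.

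## IV. CONCLUSIONS

Reflection exchange changes only the choice of exchange partners in MREM. The ensemble, the acceptance criterion, and the reweighting are those of Ref. [3]. Under fast local relaxation and with many replicas, it attains the shortest round-trip time allowed by detailed balance, which is strictly shorter than that of infinite swapping. On long, nearly Gaussian grids its advantage approaches a factor of 2 over infinite swapping, and in one dimension a factor of about 4.2 over optimally spaced nonreversible neighbor exchange. No exchange rule can do better there.

The results have limits. We have not evaluated the constant in Eq. (13) or performed simulations, so we do not claim a gain with one replica per window. The ordering distribution in Theorem 3 depends on the system, although the rule of Theorem 4 is explicit. Theorems 1 and 2 do not cover inertial dynamics that retains momentum between exchanges, or exchange moves that alter the configurations.

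## References

1. G. M. Torrie and J. P. Valleau, J. Comput. Phys. **23**, 187 (1977).
2. K. Hukushima and K. Nemoto, J. Phys. Soc. Jpn. **65**, 1604 (1996); Y. Sugita and Y. Okamoto, Chem. Phys. Lett. **314**, 141 (1999).
3. Y. Sugita, A. Kitao, and Y. Okamoto, J. Chem. Phys. **113**, 6042 (2000).
4. S. Kumar et al., J. Comput. Chem. **13**, 1011 (1992).
5. M. R. Shirts and J. D. Chodera, J. Chem. Phys. **129**, 124105 (2008).
6. T. Okabe, M. Kawata, Y. Okamoto, and M. Mikami, Chem. Phys. Lett. **335**, 435 (2001).
7. S. Syed, A. Bouchard-Côté, G. Deligiannidis, and A. Doucet, J. R. Stat. Soc. B **84**, 321 (2022); arXiv:1905.02939.
8. G. O. Roberts and J. S. Rosenthal, arXiv:2501.16506 (2025).
9. J. D. Chodera and M. R. Shirts, J. Chem. Phys. **135**, 194110 (2011).
10. N. Plattner et al., J. Chem. Phys. **135**, 134111 (2011); P. Dupuis, Y. Liu, N. Plattner, and J. D. Doll, Multiscale Model. Simul. **10**, 986 (2012).
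11. J. J. Díaz-Pérez and R. Mulet, arXiv:2607.14266 (2026).
12. S. G. Itoh and H. Okumura, J. Chem. Theory Comput. **9**, 570 (2013).
13. S. L. Adler, Phys. Rev. D **23**, 2901 (1981); F. R. Brown and T. J. Woch, Phys. Rev. Lett. **58**, 2394 (1987); R. M. Neal, in *Learning in Graphical Models*, edited by M. I. Jordan (1998).
14. S. C. Kou, Q. Zhou, and W. H. Wong, Ann. Stat. **34**, 1581 (2006); M. Baragatti, A. Grimaud, and D. Pommeret, arXiv:1101.4743; M. K. Łącki and B. Miasojedow, arXiv:1406.3218.
15. J. Edmonds, J. Res. Natl. Bur. Stand. **69B**, 125 (1965).
16. H. G. Katzgraber, S. Trebst, D. A. Huse, and M. Troyer, J. Stat. Mech. P03018 (2006).
17. P. V. Klimovich, M. R. Shirts, and D. L. Mobley, J. Comput.-Aided Mol. Des. **29**, 397 (2015).
18. A. Gaudillière and C. Landim, Probab. Theory Relat. Fields **158**, 55 (2014).
19. R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chaps. 2 and 8.
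20. T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

**TABLE I.** Limiting efficiency $2\Lambda^2/\tau$ on a long one-dimensional ladder under (F) and (G). The last five rows hold in every dimension.

| Exchange rule | Spacing $\delta$ | Efficiency |
|---|---|---|
| Neighbors, random pairing [7,8] | 1.68 (best) | 0.66 |
| Neighbors, alternating pairing [3,6–8] | 1.22 (best) | 0.945 |
| Infinite swapping [9,10], any $n$ | any | $\le2$ |
| Reflection exchange, $n\to\infty$ | 2 | $\ge2.99$ |
| Reflection exchange, $n\to\infty$ | 1 | $\ge3.74$ |
| Reflection exchange, $n\to\infty$ | $\to0$ | $\to4$ |
| Every exchange rule, any $n$ | any | $\le4$ |
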